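\documentclass[a4paper,12pt]{article}

\title{Quasi-invariant measures on the line by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[top=2cm, bottom=2cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\begin{document}

\maketitle

\begin{abstract}
Guelman and Rivas proved that an action on the line with a fixed-point-free element has a quasi-invariant Radon measure, provided that the group has a finite filtration whose quotients have locally subexponential growth. This note gives a short proof of their theorem, which rests on one ping-pong argument and one averaging formula.
\end{abstract}

%--------------------------------
\section{Introduction}

Consider an action of a group $G$ on $\R$ by increasing homeomorphisms. A \emph{Radon measure} is a non-zero Borel measure that is finite on compact sets. Such a measure $\mu$ is \emph{quasi-invariant} if $g_*\mu$ is a constant multiple of $\mu$ for each $g\in G$.

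In an approach to the non-amenability of Thompson's group, Beklaryan \cite{beklaryan} proposed that a quasi-invariant Radon measure should exist whenever $G$ is amenable and one of its elements has no fixed points. He later withdrew the claim. Guelman and Rivas \cite{GR} established it for the following class of amenable groups, which contains the solvable ones.

A group has \emph{locally subexponential growth} if none of its finitely generated subgroups grows exponentially. Call a finite chain of subgroups
$$G=G^0\rhd G^1\rhd\dots\rhd G^n$$
\emph{admissible} if each $G^{j+1}$ is normal in $G^j$ and each quotient $G^j/G^{j+1}$ has locally subexponential growth. The class $\mathcal S$ consists of the groups with an admissible chain that ends at the trivial subgroup. Our purpose is to give a simpler proof of

\medskip

\noindent{\bf Theorem A} (Guelman--Rivas){\bf :} {\em Suppose that $G\in\mathcal S$ acts on $\R$ by increasing homeomorphisms and that some $T\in G$ fixes no point. Then the action has a quasi-invariant Radon measure.}

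\medskip

The group need not be finitely generated, or even countable. Nor do we ask the terms of the chain to be normal in $G$, although the argument in \cite{GR} uses this. The measure that we obtain gives infinite mass to every half-line.

\begin{rem}
The subject goes back to Plante \cite{plante}. He showed that the hypothesis on $T$ is unnecessary for polycyclic groups, and that it cannot be dropped for $\Z\wr\Z$.

The proof in \cite{GR} first treats groups of locally subexponential growth, through the three types of minimal invariant sets and H\"older's theorem. Its induction then builds an action of a quotient group, identifies the support of the resulting measure, and invokes Lemmas 4.1 and 4.2 of \cite{plante} to pass from a normal subgroup to the whole group. The usual proof of this last passage splits again, according to whether the translation numbers are dense or discrete, and uses amenability in the discrete case (see \cite[\S 3.3]{GOD}). For finitely generated solvable groups there is a second proof, by Brum, Matte Bon, Rivas and Triestino \cite{BMRT1,BMRT2}. They show that a minimal action is either conjugate to an affine one or laminar, and that in a laminar action every element has a fixed point.
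\end{rem}

None of these results is used below. We keep the given action throughout, and replace the structure theory by an estimate: for a suitable term $N$ of an admissible chain, and in a suitable coordinate,
\begin{equation}\label{eq estimate}
|f(x)-f(0)-x|\le 2\qquad\text{for all } f\in N,\ x\in\R .
\end{equation}
The mean of the functions $f(x)-f(0)$ over $N$ then semi-conjugates $N$ to a group of translations. The same average, suitably rescaled, carries us up the chain from $N$ to $G$.

The tools have earlier sources. The ping-pong between $f$ and $T^{-1}fT$ in Proposition \ref{prop pingpong} is adapted from the closing argument of \cite{GR}, which relies on the crossed elements of \cite{beklaryan crossings} (see also \cite{navas}). Turning an approximate identity into an exact one with an invariant mean is a classical device. See Sz\'ekelyhidi \cite{szekelyhidi} for functional equations, and Dymarz and Xie \cite{DX} for a related use of amenability with groups of quasi-similarities. The idea of following how conjugation rescales translation numbers, which underlies our last step, is Plante's \cite{plante}. What we add is that the ping-pong argument, used a second time, yields \eqref{eq estimate}, and that a single averaging statement then does the rest.

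\medskip

We take for granted the existence of Lebesgue--Stieltjes measures and the following textbook facts (see \cite[Chapters 4 and 6]{CC} for the first two).
\begin{itemize}
\item Locally subexponential growth passes to subgroups and to finite direct products.
\item Groups of locally subexponential growth are amenable, and amenability passes to extensions and subgroups. Hence every subgroup $H$ of a group in $\mathcal S$ has a \emph{right-invariant mean}. This is a positive linear functional $m$ on the bounded functions $\varphi:H\to\R$ such that $m(1)=1$ and $m(h\mapsto\varphi(hg))=m(\varphi)$ for all $g\in H$.
\item A homeomorphism $T$ with $T(x)>x$ for all $x$ is conjugate to $x\mapsto x+1$, by an increasing homeomorphism that takes any prescribed point $p$ to $0$. (Map $[p,T(p)]$ onto $[0,1]$ and extend equivariantly.) Such a change of coordinate does not affect Theorem A.
\end{itemize}

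%---------------------------------
\subsection{From affine semi-conjugacies to measures}

It is convenient to work with distribution functions instead of measures.

\begin{defi}
A \emph{ruler} is a non-decreasing function $F:\R\to\R$, not necessarily continuous, such that $F(0)=0$ and $F(x)\to\pm\infty$ as $x\to\pm\infty$. It is \emph{affine} for a group $H$ acting on the line if for each $h\in H$ there is $\lambda(h)>0$ with
\begin{equation}\label{eq affine}
F(h(x))=\lambda(h)F(x)+F(h(0))\qquad\text{for all }x\in\R .
\end{equation}
\end{defi}

Thus an affine ruler is a semi-conjugacy to an affine action. The next fact is well known.

\begin{prop}\label{prop measure}
An action of $G$ with an affine ruler has a quasi-invariant Radon measure that gives infinite mass to every half-line.
\end{prop}

\begin{proof}
Let $F$ be the ruler, let $F^+(x)=\lim_{y\downarrow x}F(y)$, and let $\mu$ be the Lebesgue--Stieltjes measure defined by $\mu((x,y])=F^+(y)-F^+(x)$. It is finite on compact sets and infinite on half-lines. Taking limits from the right in \eqref{eq affine} gives $F^+(g(x))=\lambda(g)F^+(x)+F(g(0))$ for $g\in G$. So $\mu(g(B))=\lambda(g)\mu(B)$ for all intervals $B=(x,y]$, and hence for all Borel sets $B$.
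\end{proof}

%---------------------------------
\section{Proof of Theorem A}

We need two propositions, and each is used twice. In both, $G$ is a group acting on $\R$ by increasing homeomorphisms. The first says that a ruler which is affine up to a uniformly bounded error can be corrected.

\begin{prop}\label{prop average}
Let $H$ be an amenable subgroup of $G$, let $F$ be a ruler, and let $C\ge0$. Suppose that for each $h\in H$ there is $\lambda(h)>0$ such that the function
$$F_h(x)=\frac{F(h(x))-F(h(0))}{\lambda(h)}$$
satisfies $|F_h-F|\le C$ on $\R$. Then $H$ has an affine ruler.
\end{prop}

\begin{proof}
Dividing the inequality by $F(x)$ shows that $F(h(x))/F(x)\to\lambda(h)$ as $x\to+\infty$. Therefore $\lambda(hg)=\lambda(h)\lambda(g)$ for $g,h\in H$, and so
$$F_h(g(x))=\lambda(g)F_{hg}(x)+F_h(g(0)).$$
Take a right-invariant mean $m$ on $H$ and put
$$\Phi(x)=m\big(h\mapsto F_h(x)\big).$$
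This function is non-decreasing, vanishes at $0$ and satisfies $|\Phi-F|\le C$, so it is a ruler. The mean over $h$ of the previous identity is $\Phi(g(x))=\lambda(g)\Phi(x)+\Phi(g(0))$.
\end{proof}

The second says that an element which moves one point far enough must move every point.

\begin{prop}\label{prop pingpong}
Let $K\lhd N$ be subgroups of $G$ such that $K$ fixes $0$ and $N/K$ has locally subexponential growth. Let $T\in G$ act as $x\mapsto x+1$. If $f$, $TfT^{-1}$ and $T^{-1}fT$ lie in $N$ and $|f(0)|>1$, then $f$ has no fixed points.
\end{prop}

\begin{proof}
Let $(a,b)$ be the component of $\{x: f(x)\ne x\}$ that contains $0$. It also contains $f(0)$, so $b-a>1$. Suppose that $f$ has a fixed point. Then $a$ or $b$ is finite. Conjugating by $x\mapsto -x$ and inverting $T$ if necessary, we may assume that $a$ is finite.

The element $T^{-1}fT$ preserves the interval $(a-1,b-1)$ and moves all of its points, one of which is $a$. So either this element or its inverse is an $h\in N$ with $a<h(a)<b$. Choose $c$ with $\max\{0,h(a)\}<c<b$, and let $J=[a,c]$. The iterates of $c$ under one of $f^{\pm1}$ converge to $a$. Hence some power $u$ of $f$ satisfies $u(c)<h(a)$ and $hu(c)<c$. With $v=hu$, this says that
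$$u(J)=[a,u(c)]\qquad\text{and}\qquad v(J)=[h(a),hu(c)]$$
are disjoint subintervals of $J$.

Two distinct positive words of length $k$ in $u$ and $v$ therefore send $J$ to disjoint intervals, as one sees by cancelling their longest common left factor. In particular, these $2^k$ words send $0\in J$ to distinct points. Since $K$ fixes $0$, they represent distinct elements of $N/K$. Thus $\langle uK,vK\rangle$ grows exponentially, which is a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem A:} Among the admissible chains $G=G^0\rhd\dots\rhd G^n$ whose last term has a global fixed point, choose one with $n$ minimal. Such chains exist because $G\in\mathcal S$, and $n\ge1$ because $T$ fixes no point. Put $N=G^{n-1}$ and $K=G^n$. After inverting $T$ if necessary, choose a coordinate in which $K$ fixes $0$ and $T(x)=x+1$.

\begin{enumerate}
\item \emph{Some $S\in N$ satisfies $S(x)>x$ for all $x$.}

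Let $M^j=G^j\cap T^{-1}G^jT\cap TG^jT^{-1}$. (If $G^j$ is normal in $G$, this is just $G^j$.) The map $g\mapsto(g,TgT^{-1},T^{-1}gT)$ induces a homomorphism $M^j\to(G^j/G^{j+1})^3$ with kernel $M^{j+1}$. So the chain $G=M^0\rhd\dots\rhd M^{n-1}$ is admissible, and by the minimality of $n$ the group $M^{n-1}$ has no global fixed point. The orbit of $0$ under $M^{n-1}$ is then unbounded above, since a finite supremum would be fixed. Take $S\in M^{n-1}$ with $S(0)>1$. By Proposition \ref{prop pingpong}, $S$ has no fixed points, so $S(x)>x$ for all $x$.

\item \emph{The group $N$ has an affine ruler.}

Change the coordinate once more, keeping the origin, so that $S(x)=x+1$. Since $S\in N$, Proposition \ref{prop pingpong} with $S$ in place of $T$ applies to \emph{every} element of $N$ that moves $0$ by more than $1$. Given $f\in N$, choose integers $k$ and $l$ with
$$1<f(0)-k\le2\qquad\text{and}\qquad -2\le f(0)-l<-1 .$$
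Then $S^{-k}f$ moves every point to the right, and $S^{-l}f$ moves every point to the left. That is,
$$f(0)-2\le k<f(x)-x<l\le f(0)+2\qquad\text{for all }x\in\R .$$
This is \eqref{eq estimate}. So Proposition \ref{prop average} applies to $N$, with $F(x)=x$, $\lambda\equiv1$ and $C=2$.

\item \emph{If $1\le j\le n-1$ and $G^j$ has an affine ruler $F$, then $G^{j-1}$ has an affine ruler.}

Let $g\in G^{j-1}$. The element $s=gSg^{-1}$ lies in $G^j$ and moves every point to the right. By \eqref{eq affine},
$$0\le F(s(x))-F(x)=(\lambda(s)-1)F(x)+F(s(0))\qquad\text{for all }x\in\R .$$
As $F$ is unbounded in both directions, $\lambda(s)=1$. Thus $F\circ s=F+t(g)$ for a constant $t(g)$. Since $g(k)=s^k(g(0))$, we get
$$F(g(k))-F(g(0))=k\,t(g)\qquad\text{for all }k\in\Z,$$
and letting $k\to+\infty$ shows that $t(g)>0$. Multiply $F$ by a positive constant so that $t(\mathrm{id})=1$. Then the non-decreasing functions
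$$F(x)\qquad\text{and}\qquad \frac{F(g(x))-F(g(0))}{t(g)}$$
both fix every integer, so they differ by at most $1$ everywhere. Proposition \ref{prop average} now applies to $G^{j-1}$, with $t$ in the role of $\lambda$ and $C=1$.
\end{enumerate}

By Steps 2 and 3, each of $G^{n-1},G^{n-2},\dots,G^0=G$ has an affine ruler. Proposition \ref{prop measure} provides the measure. \hfill$\square$

\end{document}
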